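\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TA}{\mathcal{TA}}
\newcommand{\TB}{\mathcal{TB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pl}[1]{\langle #1\rangle}

\title[Handle pushing and the Rohlin invariant]{Handle pushing and the Rohlin invariant:\\ a short proof of two theorems of Riba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riba proved that the Rohlin invariant is the only invariant of homology spheres that induces a homomorphism on the Torelli group. He also determined which families of $2$-cocycles on the Torelli groups come from invariants, for arbitrary abelian coefficients. We give a short proof of both theorems. It does not use Johnson's computation of the abelianization of the Torelli group, and it treats the Torelli group and its handlebody subgroups by the same argument. Pushing a handle around the surface attaches a quadratic function to a symplectic plane in homology. These functions satisfy a reciprocity law, which reduces both theorems to linear algebra.
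\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the standard genus $g$ Heegaard surface of $S^3$ with an open disc removed. Let $\M_g$ be its mapping class group and $\T_g$ its Torelli group. Let $\cA_g,\cB_g\subset\M_g$ be the subgroups that extend over the outer and the inner handlebody, and put
\[
G_g=\cA_g\cap\cB_g,\qquad \TA_g=\T_g\cap\cA_g,\qquad \TB_g=\T_g\cap\cB_g .
\]
The group $G_g$ acts on all these groups by conjugation. Regluing the handlebodies by $\phi\in\T_g$ gives an oriented integral homology sphere $S^3_\phi$. An invariant $F$ of such spheres thus gives functions $F_g(\phi)=F(S^3_\phi)$. We write $R$ for the Rohlin invariant, with values in $\F=\Z/2$.

Let $K$ be any abelian group and $K_2=\{x\in K:2x=0\}$. For $x\in K_2$ let $\varepsilon^x\colon\F\to K$ send $1$ to $x$. Put $\mu_g^x=\varepsilon^x\circ\pi_g\circ\sigma$, where $\sigma$ is the Birman--Craggs--Johnson homomorphism and $\pi_g$ takes the constant term of a Boolean polynomial.

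\begin{thm}[{\cite[Theorem 1.1]{Riba}}]\label{A}
For $g\ge4$, the map $x\mapsto\mu^x_g$ is an isomorphism $K_2\to\Hom(\T_g,K)^{G_g}$. Moreover $\mu_g^x=\varepsilon^x\circ R_g$.
\end{thm}

A \emph{trivialization} of a $2$-cocycle $C\colon\T_g\times\T_g\to K$ is a function $t$ with $C(\phi,\psi)=t(\phi)+t(\psi)-t(\phi\psi)$. If $C$ is $G_g$-invariant and has a trivialization $t$, its \emph{torsor} $\rho(C)\in H^1(G_g;\Hom(\T_g,K))$ is the class of $h\mapsto h\cdot t-t$. It does not depend on $t$.

\begin{thm}[{\cite[Theorem 1.2]{Riba}}]\label{B}
Let $(C_g)_{g\ge3}$ be $K$-valued $2$-cocycles on the groups $\T_g$ such that
\begin{enumerate}
\item $C_{g+1}$ restricts to $C_g$;
\item $C_g$ is $G_g$-invariant;
\item $C_g(\phi,\psi)=0$ if $\phi\in\TA_g$ or $\psi\in\TB_g$.
\end{enumerate}
There is an invariant $F$ of homology spheres such that each $F_g$ trivializes $C_g$ if and only if all the classes $[C_g]\in H^2(\T_g;K)$ and all the torsors $\rho(C_g)$ vanish. In that case the invariants with this property are exactly those given by the families $(F_g+\mu_g^x)_g$ with $x\in K_2$.
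\end{thm}

Both theorems follow formally, in Section~\ref{s:end}, from the next one, which contains all the work.

\begin{thm}\label{C}
Let $g\ge4$. Then $H_1(\TA_g;\Z)_{G_g}=H_1(\TB_g;\Z)_{G_g}=0$, and $R_g$ induces an isomorphism $H_1(\T_g;\Z)_{G_g}\cong\F$.
\end{thm}

\subsection*{Previous work}
Pitsch \cite{Pitsch} proved Theorem~\ref{B} for coefficients without $2$-torsion. The general statements, including Theorem~\ref{C}, are due to Riba \cite{Riba}, and I know of no other proof of them. An analogue for level $d$ mapping class groups is in \cite{PR}.

Riba proves the two halves of Theorem~\ref{C} by unrelated methods. For $\T_g$ he quotes Johnson's computation of $H_1(\T_g;\Z)$ \cite{J85} and then computes coinvariants of a Boolean algebra. Johnson's computation is a deep theorem; its recent new proof \cite{BMP} uses representation stability and a computer calculation. For $\TB_g$ Riba starts from generators found by Pitsch and Magnus. These are natural under $\cB_g$, and the difficulty is to compare them under the much smaller group $G_g$. He does this with an explicit set-theoretic section into the Luft group, a long chain of identities between Dehn twists, and two lantern relations.

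\subsection*{What is new}
The proof of Theorem~\ref{C} is new. One reciprocity law (Lemma~\ref{rec}), followed by the linear algebra of Section~\ref{s:proof}, replaces both Johnson's abelianization theorem and the twist computations. We use neither the Johnson homomorphism, nor the kernel of $\sigma$, nor any computation in the Boolean algebra. For $\TB_g$ we quote the same generation theorems as \cite{Riba}. For $\T_g$ we need only generation by genus one bounding pair maps.

Several ingredients are borrowed. The use of unit tangent bundles in the Torelli group goes back to Johnson \cite{J83}, and the reciprocity law is modelled on the symmetry of the cubic monomials in his formula for $\sigma$ \cite{J80b}. The use of $-\mathrm{Id}$ in Lemma~\ref{two} and the formal argument of Section~\ref{s:end} follow \cite{Pitsch,Riba}.

\section{Notation and quoted results}

Until Section~\ref{s:end} we fix $g\ge4$ and drop it from the notation. Let $N$ be the inner handlebody. A \emph{meridian} is a simple closed curve in $\Sigma$ that bounds a disc in $N$. A \emph{handle} is a one-holed torus in $\Sigma$. Fix disjoint standard handles $W_1,\dots,W_g$ with boundaries $\delta_i$. Each $W_i$ contains curves $\alpha_i,\beta_i$ meeting once, where $\beta_i$ is a meridian and $\alpha_i$ bounds a disc in the outer handlebody.

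The mapping class $\theta=\prod_iT_{\alpha_i}T_{\beta_i}T_{\alpha_i}$ exchanges the unoriented curves $\alpha_i$ and $\beta_i$. So conjugation by $\theta$ exchanges $\cA$ with $\cB$ and preserves $G$. The element $\theta^2\in G$ preserves each $W_i$ and reverses each $\alpha_i$ and $\beta_i$.

The classes $a_i,b_i$ of these curves form a symplectic basis of $H=H_1(\Sigma;\Z)$, with $a_i\cdot b_i=1$. Put $A=\pl{a_1,\dots,a_g}$ and $B=\pl{b_1,\dots,b_g}$. Let $\GL\cong\GL_g(\Z)$ be the subgroup of $\Sp(H)$ that preserves both $A$ and $B$. For $i\ne j$ it contains the map
\[
e_{ij}\colon\quad b_i\mapsto b_i+b_j,\qquad a_j\mapsto a_j-a_i,
\]
which fixes the other basis vectors. We quote the following results.

\smallskip\noindent
\textbf{(F1) Action on homology} \cite{Birman}, \cite[Lemmas 1 and 3]{Pitsch}. In every genus, the images of $\M$, $\cB$ and $G$ in $\Sp(H)$ are $\Sp(H)$, the stabilizer of $B$, and $\GL$.

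\smallskip\noindent
\textbf{(F2) Generators.} A \emph{bounding pair map} is $T_\gamma T_{\gamma'}^{-1}$, where $\gamma,\gamma'$ are disjoint homologous nonseparating curves. Its genus is that of the subsurface they bound.
\begin{itemize}
\item[(a)] $\T$ is generated by bounding pair maps of genus one \cite{J79}.
\item[(b)] $\cB\to\Aut(\pi_1N)$ is onto \cite{Luft}. The kernel of $\Aut(\pi_1N)\to\GL_g(\Z)$ is normally generated by the automorphism that conjugates one element of a free basis by a second and fixes all the other basis elements \cite{Magnus}.
\item[(c)] The kernel of $\TB\to\Aut(\pi_1N)$ is generated by bounding pair maps whose two curves are meridians \cite{Pitsch}.
\end{itemize}

\smallskip\noindent
\textbf{(F3) Pushing} \cite{J83}, \cite[\S4.2]{FM}. Let $\delta$ be a separating curve and $S$ one of its two sides. Let $\hat S$ be $S$ with $\delta$ capped by a disc, and $U\hat S$ its unit tangent bundle. Pushing the disc defines a homomorphism $P_S\colon\pi_1(U\hat S)\to\M$, natural under diffeomorphisms, which sends the fibre to $T_\delta^{\pm1}$. If $\delta,\gamma,\gamma'$ bound a pair of pants in $S$, then $P_S$ sends the tangent lift $\vec\gamma$, suitably based, to $(T_\gamma T_{\gamma'}^{-1})^{\pm1}$. When $S$ is the exterior of a handle $W$, we call this map a \emph{push of $W$ along $\gamma$}.

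\smallskip\noindent
\textbf{(F4) Spin structures} \cite{J80a}. Let $\xi\colon H_1(U\hat S;\F)\to\F$ be linear and equal to $1$ on the fibre. Then there is a function $y$ on $H_1(\hat S;\F)$ with $y(u+w)=y(u)+y(w)+u\cdot w$ and $\xi(\vec\gamma)=y([\gamma])+1$ for every simple closed curve $\gamma$. (Johnson treats closed surfaces. Capping a single boundary component does not change $H_1(U\hat S;\F)$, since a closed oriented surface has even Euler number.)

\smallskip\noindent
\textbf{(F5) The Rohlin homomorphism} \cite{BC,J80b}. The function $R_g$ is a nonzero homomorphism. By Johnson's construction, $\sigma(\phi)$ is a polynomial function on quadratic forms, and its value at the self-linking form of $\Sigma\subset S^3$ is $R_g(\phi)$. This form vanishes on all $a_i$ and $b_i$, so that value is the constant term. Thus $R_g=\pi_g\circ\sigma$.

\smallskip\noindent
\textbf{(F6) Heegaard splittings} \cite[Theorem 1]{Pitsch}. Functions $F_g\colon\T_g\to K$ come from an invariant of homology spheres if and only if they are compatible with stabilization, $G_g$-invariant, and constant on the double cosets $\TA_g\,\phi\,\TB_g$.

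\section{Reduction to coefficients in $\F$}

We treat two cases at once:
\[
(\Gamma,X)=(\M,\T)\qquad\text{or}\qquad(\Gamma,X)=(\cB,\TB).
\]
Write $\bar\Gamma=\Gamma/X\subset\Sp(H)$. We shall use the following standard observation.
\begin{equation}\label{ann}
\text{If $\nu,\gamma,\gamma'$ bound a pair of pants and $\nu$ is a meridian, then $T_\gamma T_{\gamma'}^{-1}\in\cB$.}
\end{equation}
Indeed, the pants and a disc bounded by $\nu$ form an annulus. Push its interior into $N$ and twist along it.

The group $\pi_1(U\hat S)$ is generated by the fibre and by tangent lifts of simple loops. So $P_S$ takes values in $\T$, and by \eqref{ann} it takes values in $\TB$ if $\delta$ is a meridian. Let $x_\alpha,x_\beta\in X$ be pushes of $W_1$ along $\alpha_2$ and $\beta_2$. The next lemma repackages (F2), as in \cite[\S2]{Omori}.

\begin{lemma}\label{gen}
$X$ is the normal closure of $x_\alpha$ and $x_\beta$ in $\Gamma$.
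\end{lemma}

\begin{proof}
For $\Gamma=\M$ this is (F2a), since every genus one bounding pair map is conjugate to $x_\beta^{\pm1}$.

Let $\Gamma=\cB$. The map $x_\alpha$ drags the first solid handle once around the second, so it induces the automorphism in (F2b). By (F2b) and (F2c) it remains to treat a bounding pair map $T_\gamma T_{\gamma'}^{-1}$ of meridians. Disjoint discs bounded by $\gamma$ and $\gamma'$ cut $N$ into two handlebodies. The one that misses $\partial\Sigma$ is a chain of solid tori glued along discs, running from $\gamma$ to $\gamma'$. Telescoping along these discs, we may assume that it is a single solid torus. A handlebody with marked discs in its boundary is determined by its genus and the number of discs. Applying this to both pieces shows that $T_\gamma T_{\gamma'}^{-1}$ is conjugate in $\cB$ to $x_\beta^{\pm1}$.
\end{proof}

\begin{lemma}\label{two}
The group $H_1(X;\Z)_G$ is annihilated by $2$.
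\end{lemma}

\begin{proof}
Let $S$ be the exterior of $W_1$. Reversing a curve negates the class of its tangent lift in $H_1(U\hat S;\Z)$, as one sees by rotating the tangent vectors through $\pi$. Hence $\theta^2$ negates the classes of $x_\alpha$ and $x_\beta$ in $H_1(X;\Z)$. By Lemma~\ref{gen} these classes generate $H_1(X;\Z)$ as a $\bar\Gamma$-module. The image $-\mathrm{Id}$ of $\theta^2$ is central in $\bar\Gamma$. So $\theta^2\in G$ acts as $-1$ on all of $H_1(X;\Z)$.
\end{proof}

It therefore suffices to find all $G$-invariant homomorphisms
\[
f\colon X\to\F .
\]
Fix one. By (F1), an element of $\Gamma$ with image in $\GL$ lies in $XG$, so conjugation by it preserves $f$.

\section{The quadratic function of a handle}

Let $z\in\F$. An $\F$-valued function $y$ on a subgroup of $H$ is \emph{$z$-quadratic} if
\[
y(u+w)=y(u)+y(w)+z\,(u\cdot w).
\]
Such a function factors through reduction mod $2$ and is additive on orthogonal vectors. In particular, evaluating on $b_i$ and $a_j$ gives
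\begin{equation}\label{elem}
y\circ e_{ij}=y\quad\Longrightarrow\quad y(b_j)=y(a_i)=0 .
\end{equation}

\begin{lemma}\label{pants}
Let $\delta$ be a separating curve, assumed to be a meridian if $\Gamma=\cB$. Let $S$ be a side of $\delta$, and put $z=f(T_\delta)$. There is a unique $z$-quadratic function $y_S$ on the image of $H_1(S;\Z)$ in $H$ such that
\[
f(T_\gamma T_{\gamma'}^{-1})=y_S([\gamma])+z
\]
whenever $\delta,\gamma,\gamma'$ bound a pair of pants in $S$.
\end{lemma}

\begin{proof}
The image in question is $H_1(\hat S;\Z)$, and $f\circ P_S$ takes the value $z$ on the fibre. If $z=0$, then $f\circ P_S$ descends to a linear function $y_S$ on $H_1(\hat S;\Z)$. If $z=1$, apply (F4). Uniqueness holds because every nonzero class mod $2$ is represented by a simple closed curve $\gamma$, and a band sum of $\gamma$ with $\delta$ provides $\gamma'$.
\end{proof}

Let $W_{12}$ be the genus two surface formed by $W_1$, $W_2$ and a pair of pants in the complement of the standard handles. For $S=W_1$ and for $S=W_{12}$,
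\begin{equation}\label{lift}
\text{each element of $\bar\Gamma$ preserving $H_1(S)$ lifts to an element of $\Gamma$ preserving $S$.}
\end{equation}
To see this, apply (F1) separately to $S$ and to a disjoint standard subsurface containing the remaining handles.

Call a pair $(u,v)$ in $H$ \emph{admissible} if $u\cdot v=1$ and, in the case $\Gamma=\cB$, also $v\in B$. We then call the plane $V=\pl{u,v}$ admissible. Every admissible pair equals $h_*(a_1,b_1)$ for some $h\in\Gamma$. This follows from (F1) by extending the pair to a symplectic basis; when $v\in B$, use $B=\pl v\oplus(B\cap V^\perp)$ to adapt the basis to $B$.

Put $W=hW_1$, so that $H_1(W)=V$, and let $S$ be the exterior of $W$. Define
\[
z_V=f(T_{\partial W}),\qquad
Q_V(p+c)=
\begin{cases}
y_S(c)&\text{if }p\in2V,\\
y_S(c)+z_V&\text{if }p\notin2V,
\end{cases}
\qquad(p\in V,\ c\in V^\perp).
\]
Then $Q_V$ is a $z_V$-quadratic function on $H=V\oplus V^\perp$.

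Both $z_V$ and $Q_V$ depend only on $V$. Indeed, let $h'\in\Gamma$ be such that $h'W_1$ also has homology $V$. By \eqref{lift} there is $k\in\Gamma$ that preserves $W_1$ and acts on $H$ as $h^{-1}h'$. Then $h'k^{-1}h^{-1}$ carries $hW_1$ to $h'W_1$. It lies in $X$, so it preserves $f$ and acts trivially on $H$.

The $G$-invariance of $f$ now gives
\begin{equation}\label{nat}
Q_{eV}(ew)=Q_V(w)\qquad(e\in\GL,\ w\in H).
\end{equation}
By Lemma~\ref{pants}, the value of $f$ on a push of $W$ is a value of $Q_V$. So Lemma~\ref{gen} gives
\begin{equation}\label{det}
Q_V=0\text{ for all admissible }V\quad\Longrightarrow\quad f=0 .
\end{equation}

The key point is that one bounding pair map is a push of many different handles.

\begin{lemma}[Reciprocity]\label{rec}
If $(u,v)$ and $(w,v)$ are admissible and $u,v,w$ are linearly independent mod $2$, then
\[
Q_{\pl{u,v}}(w)=Q_{\pl{w,v}}(u).
\]
\end{lemma}

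\begin{proof}
Let $V=\pl{u,v}$ and $V'=\pl{w,v}$, and choose $h$ and $W=hW_1$ for $(u,v)$ as above. Write $w=u+lv+kc$ with $l,k\in\Z$ and $c\in V^\perp$ primitive. By independence, $k$ is odd. Outside $W$ choose a pair of pants with boundary $\partial W,\gamma,\gamma'$, where $[\gamma]=c$. Its union with $W$ is a two-holed torus $Y$. By Lemma~\ref{pants},
\[
Q_V(w)=f(T_\gamma T_{\gamma'}^{-1}).
\]

The curve $\nu=h\beta_1\subset W$ has class $v$, and it is a meridian if $\Gamma=\cB$. Let $\eta\subset Y$ be a band sum of $\nu$ and $\gamma$. Then $s=T_\eta T_\gamma^{-1}$ lies in $\Gamma$, by \eqref{ann}. It preserves $Y$, $\gamma$ and $\gamma'$, fixes $v$ and $c$, and sends $u$ to $u\pm v\pm c$. Hence for one choice of sign, the handle $W'=s^{\pm k}W\subset Y$ has homology $\pl{u+kc,v}=V'$.

The complement of $W'$ in $Y$ is a pair of pants with boundary $\partial W',\gamma,\gamma'$. Since $u=(w-lv)-kc$ and $c\perp V'$, Lemma~\ref{pants} gives $Q_{V'}(u)=f(T_\gamma T_{\gamma'}^{-1})$ as well.
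\end{proof}

\section{Proof of Theorem \ref{C}}\label{s:proof}

Steps 1 and 2 apply to both choices of $\Gamma$. They use the fact that $\GL$ acts transitively on pairs $(a,b)\in A\times B$ with $a\cdot b=1$, which follows from $B=\pl b\oplus(B\cap a^\perp)$.

\medskip\noindent
\textbf{Step 1.} \emph{If $a\in A$, $b\in B$ and $a\cdot b=1$, then $Q_{\pl{a,b}}=0$.}

\smallskip
By \eqref{nat} we may take the plane to be $V=\pl{a_1,b_1}$. It is fixed by all $e_{ij}$ with $i,j\ge2$. So \eqref{elem} gives $Q_V(a_i)=Q_V(b_i)=0$ for $i\ge2$. It remains to show that $z_V=0$.

Let $\delta=\partial W_{12}$. Apply Lemma~\ref{pants} to the exterior of $W_1$ and the pants bounded by $\delta_1,\delta_2,\delta$. As $[\delta_2]=0$, it gives $f(T_{\delta_2})+f(T_\delta)=f(T_{\delta_1})$. An element of $G$ exchanges $W_1$ and $W_2$, so $f(T_{\delta_1})=f(T_{\delta_2})$. Hence $f(T_\delta)=0$.

The two-holed torus between $\delta_1$ and $\delta$ is cut by $\beta_2$ and a second curve $\beta'$ into two pairs of pants, one adjacent to $\delta_1$ and one to $\delta$. Applying Lemma~\ref{pants} to each gives
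\[
Q_V(b_2)+z_V=f(T_{\beta_2}T_{\beta'}^{-1})=y_{W_{12}}(b_2)+f(T_\delta).
\]
By \eqref{lift}, $y_{W_{12}}$ is invariant under $e_{12}$, so $y_{W_{12}}(b_2)=0$ by \eqref{elem}. Therefore $z_V=0$.

\medskip\noindent
\textbf{Step 2.} \emph{If $u\cdot v=1$ and $v\in B$, then $Q_{\pl{u,v}}=0$.}

\smallskip
Using $\GL$, arrange that $v=b_1$ and that the $A$-component of $u$ is $a_1$. After subtracting a multiple of $v$ from $u$ and changing basis in the indices $\ge2$, we have $u=a_1+nb_2$. The plane $V=\pl{u,v}$ is fixed by all $e_{ij}$ with $i\ge3$ and $j\ge2$. Since $g\ge4$, \eqref{elem} gives
\[
Q_V(b_j)=0\quad(j\ge2),\qquad Q_V(a_i)=0\quad(i\ge3).
\]
For $w=a_1+a_3$ and for $w=a_1+a_2$, reciprocity and Step 1 give $Q_V(w)=Q_{\pl{w,b_1}}(u)=0$. Hence $Q_V(a_1)=Q_V(a_2)=0$. Finally,
\[
Q_V(b_1)=z_V=Q_V(u)=Q_V(a_1)+nQ_V(b_2)=0 .
\]
So $Q_V$ is additive and vanishes on a basis.

\medskip
For $\Gamma=\cB$, Step 2 covers every admissible plane, so $f=0$ by \eqref{det}. With Lemma~\ref{two} this proves $H_1(\TB;\Z)_G=0$. Conjugating by $\theta$ gives $H_1(\TA;\Z)_G=0$.

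From now on $\Gamma=\M$. Applying Step 2 to the conjugate of $f$ by $\theta$ shows that it also holds with $A$ in place of $B$. Define $q(a+b)=a\cdot b\bmod2$ for $a\in A$ and $b\in B$.

\medskip\noindent
\textbf{Step 3.} \emph{For every admissible plane $V$ we have $Q_V=z_V\,q$.}

\smallskip
The projection $V\to B$ is nonzero modulo every prime, since $A$ is isotropic and $V$ is not isotropic modulo any prime. By the Smith normal form, some $v\in V$ therefore has primitive $B$-component. Choose $u\in V$ with $u\cdot v=1$.

The vectors $w\in A$ with $w\cdot v=1$ reduce onto an affine hyperplane of $A/2A$ that misses $0$. At most one point of this hyperplane lies in $V$ mod $2$, because distinct nonzero vectors of $V/2V$ are never orthogonal. For $w$ over any other point, reciprocity and Step 2 for $A$ give
\[
Q_V(w)=Q_{\pl{w,v}}(u)=0 .
\]
These other points span $A/2A$, since they make up more than half of the hyperplane. As $Q_V$ is additive on $A$, it vanishes on $A$. Symmetrically it vanishes on $B$. Hence $Q_V(a+b)=z_V\,(a\cdot b)$.

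\medskip\noindent
\textbf{Step 4.} \emph{Let $w_0=a_1+a_3+b_3$ and $v_0=b_1+a_4+b_4$. If $f\ne0$, then $z_{\pl{w_0,v_0}}=1$.}

\smallskip
By Step 3, reciprocity reads $z_{\pl{u,v}}\,q(w)=z_{\pl{w,v}}\,q(u)$. Consequently,
\begin{equation}\label{move}
z_V=1,\ \ v\in V,\ \ w\cdot v=\pm1,\ \ q(w)=1,\ \ w\notin V+2H
\quad\Longrightarrow\quad z_{\pl{w,v}}=1 .
\end{equation}

By \eqref{det} and Step 3, some $V$ has $z_V=1$. As in Step 3, choose $v\in V$ with primitive $B$-component. Using $\GL$, arrange that $v=b_1+ma_1+na_2$. The vectors $w_0$ and $a_1+a_4+b_4$ are orthogonal, and they are distinct and nonzero mod $2$. So they do not both lie in $V+2H$. Exchanging the indices $3$ and $4$ if necessary, which fixes $v$, we may assume $w_0\notin V+2H$.

We have $w_0\cdot v=w_0\cdot v_0=1$ and $q(w_0)=q(v_0)=1$. So \eqref{move} gives $z_{\pl{w_0,v}}=1$. Since $v_0$ involves the index $4$, it does not lie in $\pl{w_0,v}+2H$. A second application of \eqref{move}, this time keeping $w_0$, gives $z_{\pl{w_0,v_0}}=1$.

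\medskip
Thus all nonzero $G$-invariant homomorphisms $\T\to\F$ take the value $1$ on one fixed separating twist. The difference of two of them vanishes on that twist, so it is zero. By (F5) and (F6), $R_g$ is such a homomorphism, and hence it is the only one. By Lemma~\ref{two}, it induces an isomorphism $H_1(\T;\Z)_G\cong\F$. \qed

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem~\ref{C}, composition with $R_g$ identifies $K_2=\Hom(\F,K)$ with $\Hom(H_1(\T_g;\Z)_{G_g},K)=\Hom(\T_g,K)^{G_g}$. It sends $x$ to $\varepsilon^x\circ R_g$, which equals $\mu_g^x$ by (F5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Z_g$ be the set of $G_g$-invariant trivializations of $C_g$. The class $[C_g]$ vanishes exactly when a trivialization $t$ exists. In that case $\rho(C_g)$ vanishes exactly when $t-m$ is $G_g$-invariant for some homomorphism $m$. So the two conditions together say that $Z_g\neq\emptyset$. They are necessary by (F6).

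Suppose that they hold, and let $g\ge4$. By Theorem~\ref{A}, the group $K_2$ acts simply transitively on $Z_g$ by $t\mapsto t+\mu_g^x$. Hypothesis (1) gives a restriction map $Z_{g+1}\to Z_g$. It commutes with this action because $R_{g+1}$ restricts to $R_g$, so it is a bijection. Hence there is a compatible family $F_g\in Z_g$, and the compatible families are exactly $(F_g+\mu_g^x)_g$ with $x\in K_2$. They extend to lower genus by restriction.

Let $(t_g)$ be any of these families. By hypothesis (3),
\[
t_g(\xi\phi\zeta)=t_g(\xi)+t_g(\phi)+t_g(\zeta)
\qquad(\xi\in\TA_g,\ \phi\in\T_g,\ \zeta\in\TB_g),
\]
and $t_g$ restricts to $G_g$-invariant homomorphisms on $\TA_g$ and on $\TB_g$. These vanish for $g\ge4$ by Theorem~\ref{C}, and in lower genus by restriction. So $t_g$ is constant on double cosets. By (F6), the family $(t_g)$ comes from an invariant of homology spheres.
\end{proof}

\end{document}
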